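\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Fuk}{\mathcal{F}\mathrm{uk}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\RHom}{RHom}
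\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Bl}{Bl}

\begin{document}

\title[Mirror symmetry for log Calabi--Yau surfaces with arbitrary periods]
{Homological mirror symmetry for log Calabi--Yau surfaces with arbitrary periods}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Hacking and Keating proved homological mirror symmetry for one distinguished complex structure in each deformation class of log Calabi--Yau surfaces $(Y,D)$ with maximal boundary. We prove it for every complex structure. The mirror is their Lefschetz fibration $w\colon M\to\bC$, equipped with a $B$-field given by the period point. The twisted directed Fukaya category of $w$ is $D^b\Coh(Y)$, and the twisted wrapped Fukaya category of its thimbles is $D^b\Coh(Y\setminus D)$. The equivalences hold in families over any noetherian ring, in particular for the universal family over $\bZ$. The remaining $B$-fields on $M$ are mirror to noncommutative deformations.
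\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A log Calabi--Yau surface with maximal boundary consists of a smooth complex rational projective surface $Y$ and a singular nodal anticanonical curve $D=D_1+\dots+D_k$. Let $Q\subset\Pic Y$ be the lattice of classes of degree zero on every $D_j$. Restriction to $D$ defines the period point
\[
\phi\colon Q\longrightarrow \Pic^0(D)\cong\bC^\times ,
\]
which determines the pair within its deformation class \cite{GHK}. Hacking and Keating \cite{HK} attached to the deformation class a Lefschetz fibration $w\colon M\to\bC$ on a Weinstein four-manifold, and proved that it is homologically mirror to the pair with $\phi=1$. They predicted that the other period points correspond to non-exact symplectic forms and $B$-fields on $M$ \cite[Sections 1, 2.2 and 6.1.2]{HK}.

We encode both kinds of deformation in a class $B\in H^2(M;\bC^\times)=\Hom(H_2(M),\bC^\times)$, which is used to weight counts of holomorphic discs. There is an exact sequence
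\begin{equation}\label{eq:H2}
0\longrightarrow\bZ\gamma\longrightarrow H_2(M;\bZ)\xrightarrow{\ c_1\ } Q\longrightarrow 0,
\end{equation}
where $\gamma$ is the class of an exact Lagrangian torus. A period point therefore determines such a class $B$. Our main result is the following.

\begin{theorem}\label{thm:main}
(Proposition \ref{prop:fibre} and Theorem \ref{thm:hms}.)
Let $(Y,D)$ be any log Calabi--Yau surface with maximal boundary, and let $\phi$ be its period point. Let $w\colon M\to\bC$ be the Hacking--Keating fibration for a full exceptional collection of line bundles $E_0,\dots,E_n$ on $Y$, let $\Sigma$ be its fibre, and put $B=\phi\circ c_1$. Then:
\begin{itemize}
\item the equivalence $D^\pi\Fuk(\Sigma)\simeq\Perf(D)$ takes the vanishing cycles, with local systems representing $B$, to the line bundles $E_a|_D$;
\item $D^b\Fuk^{\to}(w;B)\simeq D^b\Coh(Y)$, where $\Fuk^{\to}(w;B)$ is the $B$-twisted directed Fukaya category;
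\item $D^b\W(M;B)\simeq D^b\Coh(Y\setminus D)$, where $\W(M;B)$ is the $B$-twisted wrapped Fukaya category of the Lefschetz thimbles of $w$.
\end{itemize}
\end{theorem}

When $B$ is trivial, the thimbles generate the wrapped category of all exact Lagrangians \cite{CDGG,GPS2}. The case $\phi=1$ is therefore \cite[Theorem 1.1]{HK}. We expect the generation theorem to hold for non-trivial $B$ as well, but we neither prove nor use this.

\subsection{Families and noncommutative deformations}

Theorem \ref{thm:main} concerns complex coefficients and classes with $B(\gamma)=1$. Both restrictions can be removed. After blowing up nodes of $D$, which changes neither $Y\setminus D$ nor $M$, we may assume that $Y$ is obtained from a toric surface $\bar Y$ by blowing up smooth points of the boundary \cite[Sections 2.1 and 3.2]{HK}.

\begin{theorem}\label{thm:families}
(Lemma \ref{lem:realise} and Theorem \ref{thm:hms}.)
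Let $w\colon M\to\bC$ be the fibration associated to such a toric model. Let $R$ be a commutative noetherian ring, let $B\in H^2(M;R^\times)$ be arbitrary, and put $q=B(\gamma)$.
\begin{itemize}
\item If $q=1$, there is a family of log Calabi--Yau surfaces $(Y_B,D_R)$ over $R$, obtained by blowing up $\bar Y_R$ along sections of its boundary, with $R$-linear equivalences
\[
D^\pi\Fuk^{\to}(w;B)\simeq\Perf(Y_B),\qquad D^\pi\W(M;B)\simeq\Perf(Y_B\setminus D_R).
\]
\item For general $q$, the two categories are equivalent to an iterated noncommutative blow-up of the quantum toric surface $\bar Y_q$, and to its localisation away from the boundary.
\end{itemize}
For $R=\bZ[Q]$ and a class $B$ inducing the tautological map $H_2(M)\to Q\subset R^\times$, the fibre of $Y_B$ over $\phi\in\Hom(Q,\bC^\times)$ has period point $\phi$.
\end{theorem}

Thus one equivalence over $\bZ[Q]$ covers the whole deformation class, together with its reductions to all characteristics. Noncommutative blow-ups are understood at the level of derived categories (Definition \ref{def:blowup}).

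\subsection{Non-exact symplectic forms}

Over $\bC$, the absolute value of $B$ can be absorbed into the symplectic form. Proposition \ref{prop:nonexact} identifies $\Fuk^{\to}(w;B)$ with the directed Fukaya category of a non-exact Lefschetz fibration carrying a unitary $B$-field. This is the form in which the deformation was predicted in \cite[Section 6.1.2]{HK}. For wrapped categories we work only with twisted coefficients.

\subsection{Construction of the $B$-field and outline of the proof}

The construction of \cite{HK} uses the multidegree of $E_a|_D$ to define a vanishing cycle. The rest of the information in $E_a|_D$ is an element of $\Pic^0(D)$, which we use as the holonomy of a local system on that cycle. These holonomies define $B$. Once we know that local systems on the vanishing cycles are mirror to $\Pic^0(D)$, the directed equivalence follows as in \cite{HK}.

The wrapped equivalence needs a further argument, because the structure theorems of Ganatra, Pardon and Shende \cite{GPS2} are not stated for twisted coefficients. We show that every exact triangle that is needed is supported over a region of the base containing at most one critical value. Over such a region every $B$-field is trivial, so the triangle can be imported from the untwisted theory.

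\subsection{Relations with existing work}

The case $k=3$ of \cite{HK} goes back to Keating \cite{Keating}, and mirror symmetry for the fibre is due to Lekili--Perutz and Lekili--Polishchuk \cite{LPe,LP}. The description of a wrapped category as a localisation of a directed one is due to Abouzaid and Seidel (unpublished; see \cite{Seidel_sub}), and was generalised in \cite{Sylvan,GPS2}. Our Proposition \ref{prop:localise} follows the formal part of those arguments.

The closest precedent for varying the moduli is the work of Auroux, Katzarkov and Orlov \cite{AKO1,AKO2}. They matched complexified symplectic classes with commutative and noncommutative deformations of del Pezzo surfaces and weighted projective planes, at the level of directed categories. Twisted Floer theory for Lefschetz fibrations was studied by Siegel \cite{Siegel}.

Since \cite{HK}, the theory has been extended to orbifold pairs at the large complex structure limit \cite{Simeonov} and to type III K3 surfaces with split mixed Hodge structure \cite{HK_K3}. Varolgunes \cite{Varolgunes} treats affine log Calabi--Yau surfaces on the symplectic side, over any field. Pascaleff \cite{Pascaleff} approaches the exact case by Zariski descent. For cluster varieties of higher dimension, see \cite{GL,Hlavinka,HS}. To our knowledge, the results for general deformation classes of surfaces have so far all concerned the period point $\phi=1$.

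\subsection*{Structure of the paper}
Section \ref{sec:B} sets up the algebraic side, in a form that covers families and noncommutative surfaces at once. Section \ref{sec:A} introduces the fibration, its $B$-fields and the twisted categories. The equivalences are proved in Section \ref{sec:proof}. Section \ref{sec:nonexact} deals with non-exact forms.

\section{Log Calabi--Yau surfaces and their deformations}\label{sec:B}

Throughout, $R$ is a commutative noetherian ring. Categories are $R$-linear dg or $A_\infty$ categories, and functors between categories of sheaves are derived.

\subsection{Anticanonical categories}

Let $D_R$ be the standard $k$-gon over $R$. It is obtained from $k$ copies $D_j$ of $\bP^1_R$ by gluing $\infty\in D_j$ to $0\in D_{j+1}$, with indices modulo $k$. Let $p_j$ be the point $1\in D_j$.

For $\lambda\in R^\times$, let $N_\lambda$ be the line bundle obtained from $\cO$ by multiplying the gluing map at one node by $\lambda$. It depends only on $\lambda$ and on a direction around the cycle, which we will fix in Proposition \ref{prop:fibre}. Its cohomology is computed by the complex $R\xrightarrow{\lambda-1}R$. For $d\in\bZ^k$, put
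\[
\cO(d;\lambda)=N_\lambda\big(\textstyle\sum_j d_jp_j\big).
\]
If $R$ is a field or $\bZ[\lambda^{\pm1}]$, every line bundle on $D_R$ has this form for a unique pair $(d,\lambda)$. Let $z\in R^\times$ be a section of $D_j$ away from the nodes, and let $e_j\in\bZ^k$ be the $j$th basis vector. The function $(t-z)/(t-1)$ on $D_j$ shows that
\begin{equation}\label{eq:point}
\cO(z)\cong\cO(e_j;z^{\pm1}).
\end{equation}

\begin{definition}\label{def:anticanonical}
An \emph{anticanonical category} consists of a split-closed pretriangulated category $\cY$, an exceptional collection $E_0,\dots,E_n$ which split-generates $\cY$, and a functor $\iota^*\colon\cY\to\Perf(D_R)$, such that:
\begin{itemize}
\item[(A1)] $\iota^*E_a\cong\cO(d_a;\lambda_a)$ for some $d_a\in\bZ^k$ and $\lambda_a\in R^\times$;
\item[(A2)] $\iota^*\colon\hom(E_a,E_b)\to\hom(\iota^*E_a,\iota^*E_b)$ is a quasi-isomorphism whenever $a<b$.
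\end{itemize}
\end{definition}

Let $G\in D^b\Coh(D_\bZ)$, with base change $G_R$. The $\cY$-module $\hom(\iota^*(-),G_R)$ takes values in perfect complexes over $R$. As $\cY$ has a full exceptional collection, this module is represented by an object $\iota_*G_R$. Let $\cY_D$ be the thick subcategory generated by all these objects. The \emph{localisation away from the boundary} is the split closure $\cY^\circ$ of $\cY/\cY_D$.

\subsection{Commutative families}

\begin{lemma}\label{lem:commutative}
Let $Y$ be a smooth projective family of surfaces over $R$, and let $\iota\colon D_R\to Y$ be a Cartier divisor with $\omega_{Y/R}\cong\cO(-D_R)$. Let $E_0,\dots,E_n$ be line bundles which satisfy \textup{(A1)} and form a full exceptional collection on every geometric fibre. Then $\cY=\Perf(Y)$ is an anticanonical category, and $\cY^\circ\simeq\Perf(Y\setminus D_R)$. If $R$ is a field, then $\cY/\cY_D\simeq D^b\Coh(Y\setminus D_R)$.
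\end{lemma}

\begin{proof}
The complexes $\RHom(E_a,E_b)$ are perfect and commute with base change, so the collection is exceptional. The projection of a perfect complex onto the orthogonal of the collection also commutes with base change. It vanishes on each geometric fibre, and hence vanishes. So the collection is full.

As in \cite[Section 4.2]{HK}, the fibre of the map in (A2) is $\RHom(E_a,E_b\otimes\omega_{Y/R})$. This is dual to a shift of $\RHom(E_b,E_a)$, which is zero for $a<b$.

The functor $\iota_*$ is the usual pushforward, so $\cY_D$ lies in the category $\Perf_D(Y)$ of perfect complexes supported on $D_R$. Conversely, $\Perf(D_R)$ is split-generated by line bundles defined over $\bZ$, so $\cY_D$ contains the objects $E_a\otimes\cO_{D_R}$. Suppose a quasi-coherent complex $F$, supported on $D_R$, is right orthogonal to these objects. Then $F\to F(D_R)$ is an isomorphism, so $F=\varinjlim_m F(mD_R)=0$. Hence $\cY_D=\Perf_D(Y)$. The last two claims follow from the localisation theorem \cite{TT} and, over a field, from its classical version for coherent sheaves.
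\end{proof}

The lemma applies to every complex pair $(Y,D)$, after we choose an isomorphism $D\cong D_\bC$. Full exceptional collections of line bundles exist by \cite[Section 2.3]{HK}.

\subsection{Quantum toric surfaces}

Let $\bar Y$ be a smooth projective toric surface with boundary $\bar D_1+\dots+\bar D_k$. The line bundles
\[
E_a=\cO(\bar D_1+\dots+\bar D_a),\qquad 0\le a\le k-1,
\]
form a full exceptional collection. The proof in \cite[Section 2.3]{HK} works over any field. Define integers $\gamma_a$ by the relation $[\cO_{pt}]=\sum\gamma_a[E_a]$ in $K_0(\bar Y)$.

For $q\in R^\times$, let $S_q$ be the $R$-algebra on generators $x_1,\dots,x_k$ in which $x_1x_2=qx_2x_1$ and all other pairs of generators commute. Grade it by $\Pic\bar Y$, giving $x_j$ degree $\bar D_j$. This is a deformation of the Cox ring. The generators are normal elements, so they can be inverted. The $j$th \emph{chart} is obtained by inverting all $x_l$ with $l\ne j,j+1$.

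Define $\Perf(\bar Y_q)$ to be the category split-generated by objects $\cO(\alpha)$, $\alpha\in\Pic\bar Y$, where $\hom(\cO(\alpha),\cO(\alpha'))$ is the part of degree $\alpha'-\alpha$ in the \v{C}ech complex of these charts. For $q=1$ this is $\Perf(\bar Y_R)$.

\begin{lemma}\label{lem:quantum}
The category $\Perf(\bar Y_q)$, with the collection $E_a$, is an anticanonical category. Its multidegrees are $d_a=(E_a\cdot\bar D_j)_j$, and $\prod_a\lambda_a^{\gamma_a}=q^{\pm1}$.
\end{lemma}

\begin{proof}
By base change we may take $R=\bZ[q^{\pm1}]$.

\emph{The exceptional collection.} Each morphism complex is a direct sum of subcomplexes indexed by the exponent $\nu\in\bZ^k$ of a monomial. These subcomplexes do not depend on $q$. The product of elements with exponents $\nu'$ and $\nu$ is $q^{\beta(\nu',\nu)}$ times its value at $q=1$, for a bilinear form $\beta$. In particular the collection is exceptional.

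For fullness, let $\cC_q$ be the category with objects $\mu\in\bZ^k$ in which $\hom(\mu,\mu')$ is the summand of exponent $\mu'-\mu$. There is a functor $\cC_q\to\Perf(\bar Y_q)$ whose image contains every $\cO(\alpha)$. Multiplying $\hom(\mu,\mu')$ by $q^{\beta(\mu'-\mu,\mu)}$ gives an isomorphism $\cC_q\cong\cC_1$. Now $\cC_1$ is the category of torus-equivariant line bundles on $\bar Y_R$. It is split-generated by the linearisations of the $E_a$, since an equivariant complex orthogonal to all of these is orthogonal to the $E_a$. So the $E_a$ split-generate $\Perf(\bar Y_q)$.

\emph{The boundary.} Repeat the construction with $S_q/(x_1\cdots x_k)$. In the $j$th chart, the ring of degree zero elements is generated by two monomials $\xi,\eta$ with $\xi\eta=\eta\xi=0$. It is therefore the commutative ring $R[\xi,\eta]/(\xi\eta)$. Consecutive charts are glued along Laurent polynomial rings in one variable, and other overlaps are empty. After rescaling coordinates by powers of $q$, the charts glue to $D_R$.

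Each chart contains an invertible monomial of any given degree $\alpha$. Hence the elements of degree $\alpha$ form a line bundle on $D_R$, and the \v{C}ech complexes compute the morphisms between these line bundles. Reduction modulo $x_1\cdots x_k$ thus defines $\iota^*$. The transition functions agree with those for $q=1$ up to powers of $q$, which gives (A1) with the stated multidegrees. The maps of complexes in (A2) do not depend on $q$, so (A2) follows from Lemma \ref{lem:commutative}.

\emph{The value on $\gamma$.} Consider the Koszul complex
\[
\cO(-\bar D_1-\bar D_2)\xrightarrow{(x_2,\,-qx_1)^t}\cO(-\bar D_1)\oplus\cO(-\bar D_2)\xrightarrow{(x_1,\,x_2)}\cO .
\]
Its class is $\sum\gamma_a[E_a]$, because this holds for $q=1$ and the Euler form does not depend on $q$. So the determinant of its restriction to $D_R$ is $N_\kappa$, where $\kappa=\prod\lambda_a^{\gamma_a}$.

The restricted complex is acyclic away from the node $D_1\cap D_2$, and this trivialises its determinant there. In the chart at that node, trivialise the terms by monomials in the central variables $x_3,\dots,x_k$. The maps become $(\eta,-q\xi)^t$ and $(\xi,\eta)$. Let $f_1,f_2$ be the basis of the middle term. The two trivialisations of the determinant differ by
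\[
\xi^{-1}f_1\wedge(-q\xi f_2)=-q\,f_1\wedge f_2\ \ \text{where }\xi\ne0,
\qquad
\eta^{-1}f_2\wedge\eta f_1=-f_1\wedge f_2\ \ \text{where }\eta\ne0 .
\]
The ratio is $q$, so $\kappa=q^{\pm1}$.
\end{proof}

Replacing $q$ by $q^{-1}$ in the defining relation if necessary, we assume from now on that the exponent is $+1$.

\subsection{Interior blow-ups}

\begin{definition}\label{def:blowup}
Let $\cY$ be an anticanonical category with $\iota^*E_0=\cO$, and let $z$ be a section of $D_j$ away from the nodes. The \emph{blow-up} $\Bl_z\cY$ is obtained by adjoining to $\cY$ an exceptional object $e$ with
\[
\hom(F,e)=0,\qquad \hom(e,F)=\hom(\cO_z,\iota^*F)\qquad(F\in\cY).
\]
We extend $\iota^*$ by setting $\iota^*e=\cO_z$.
\end{definition}

This is the shape of Orlov's decomposition for a commutative blow-up \cite{Orlov}. It is also the shape of the derived category of a Van den Bergh blow-up \cite{VdB}, as described in \cite[Section 11.4]{Rains}. We use only the definition.

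We have $\hom(e,E_0)\simeq R[-1]$. Mutating $e$ through $E_0$ therefore gives an object $E'$ with an exact triangle $E_0\to E'\to e$, and $\iota^*E'\cong\cO(z)$.

\begin{lemma}\label{lem:blowup}
With the collection $E_0,E',E_1,\dots,E_n$, the category $\Bl_z\cY$ is anticanonical. If $\cY=\Perf(Y)$ is as in Lemma \ref{lem:commutative} and $E_0=\cO_Y$, then $\Bl_z\cY\simeq\Perf(\Bl_zY)$, compatibly with restriction to the strict transform of $D_R$.
\end{lemma}

\begin{proof}
Condition (A1) is \eqref{eq:point}. For $a\ge1$, condition (A2) for the pair $(E',E_a)$ follows from the triangle and the five lemma. For the pair $(E_0,E')$, both sides are free of rank one, generated by the map in the triangle.

In the commutative case, let $\pi$ be the blow-up and $\Gamma$ its exceptional divisor. By \cite{Orlov}, Lemma \ref{lem:commutative} applies to $\cO,\cO(\Gamma),\pi^*E_1,\dots,\pi^*E_n$. These line bundles have the same restrictions as $E_0,E',E_1,\dots,E_n$. By (A2), an anticanonical category is determined by the restrictions of its exceptional collection.
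\end{proof}

Fix a toric model with $m_j$ blow-ups on $\bar D_j$. For $q\in R^\times$ and sections $z_{jl}$ of $D_j$, $1\le l\le m_j$, let $\cY(q,z)$ be the iterated blow-up of $\Perf(\bar Y_q)$. The sections may coincide. The multidegrees $d_a$ do not depend on $q$ or $z$, and for $q=1$ the exceptional collection is the one used in \cite[Section 3.3]{HK}.

\section{Mirror Lefschetz fibrations and $B$-fields}\label{sec:A}

\subsection{The fibration and its directed category}

Let $\Sigma$ be the torus with $k$ punctures. As in \cite[Section 3.1]{HK}, it carries disjoint exact meridians $W_1,\dots,W_k$ and an exact longitude $V_0$ which meets each meridian once. For $d\in\bZ^k$, put $\ell(d)=\prod_j\tau_{W_j}^{d_j}V_0$. We orient all the $\ell(d)$ in the direction of $V_0$, and give closed curves their bounding spin structure. We write $(\ell(d),\lambda)$ for $\ell(d)$ with the rank one local system of holonomy $\lambda\in R^\times$.

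Given an anticanonical category, let $w\colon M\to\bC$ be the Weinstein Lefschetz fibration with fibre $\Sigma$ and vanishing cycles $L_a=\ell(d_a)$, for $a=0,\dots,n$. For a complex pair, this is the fibration of \cite{HK}. It depends only on the intersection numbers $E_a\cdot D_j$.

Up to homotopy, $M$ is $\Sigma$ with a two-cell $\theta_a$ attached along each $L_a$. Orient the cells so that $\partial\theta_a=-L_a$. The classes of $V_0,W_1,\dots,W_k$ form a basis of $H_1(\Sigma)$, in which $[L_a]=(1,d_a)$ for suitable orientations of the $W_j$. Hence
\begin{equation}\label{eq:cohomology}
\begin{gathered}
H_2(M)=\big\{x\in\bZ^{n+1}:\textstyle\sum x_a=0,\ \sum x_ad_a=0\big\},\\
H^2(M;R^\times)=(R^\times)^{n+1}\big/H^1(\Sigma;R^\times).
\end{gathered}
\end{equation}
The class $B$ of a tuple $(\lambda_a)$ takes the value $\prod\lambda_a^{x_a}$ on $x$.

\begin{definition}
The \emph{$B$-field} of an anticanonical category is the class $B$ of the tuple $(\lambda_a)$ from (A1). The category $\Fuk^{\to}(w;B)$ is the directed subcategory of the Fukaya category of $\Sigma$ on the objects $(L_0,\lambda_0),\dots,(L_n,\lambda_n)$.
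\end{definition}

This is the way $B$-fields enter in \cite{AKO1}. A rank one local system on $\Sigma$ has trivial holonomy around every polygon, so tensoring with it is an automorphism of the Fukaya category. Hence $\Fuk^{\to}(w;B)$ depends only on $B$, and not on the tuple representing it.

\subsection{The mirror map}

\begin{lemma}\label{lem:period}
For a complex pair $(Y,D)$, the sequence \eqref{eq:H2} is exact, and the $B$-field of $\Perf(Y)$ is $\phi\circ c_1$.
\end{lemma}

\begin{proof}
By \eqref{eq:cohomology}, the map $x\mapsto\sum x_a[E_a]$ identifies $H_2(M)$ with the subgroup of $K_0(Y)$ of classes with rank zero and $c_1\in Q$. The first Chern class maps this subgroup onto $Q$. Its kernel is generated by $[\cO_{pt}]$, which we call $\gamma$. The restriction of $c_1(x)$ to $D$ is $\cO(0;\prod\lambda_a^{x_a})$, so $B(x)=\phi(c_1(x))$. As $\bC^\times$ is divisible, $B$ is determined by its values on $H_2(M)$.
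\end{proof}

In the toric case $M$ is the cotangent bundle of a torus, and $\gamma$ generates its second homology \cite[Section 5.2]{HK}.

\begin{lemma}\label{lem:realise}
Let $w$ be the fibration associated to a toric model. Every $B\in H^2(M;R^\times)$ is the $B$-field of some $\cY(q,z)$, with $q=B(\gamma)$.
\end{lemma}

\begin{proof}
Consider the map $\bZ^k\to H_1(\Sigma)$ given by the $k$ vanishing cycles coming from $\bar Y$. Its kernel is $\bZ\gamma$. Its cokernel is the cokernel of $\Pic\bar Y\to\bZ^k$, which is the lattice of the fan and so is free. Therefore two tuples of holonomies on these $k$ cycles differ by an element of $H^1(\Sigma;R^\times)$ if and only if they agree on $\gamma$.

By Lemma \ref{lem:quantum}, we can thus represent $B$ by a tuple whose toric entries are those of $\bar Y_q$. By \eqref{eq:point}, each remaining entry is realised by a unique section $z_{jl}$.
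\end{proof}

\begin{example}
Blow up two points $z,z'$ of the same boundary component. The line bundles $\cO(\Gamma')$ and $\cO(\Gamma)$ have the same vanishing cycle, and the ratio of their holonomies is $(z/z')^{\pm1}$. Their Floer cohomology is that of a circle with twisted coefficients, which is non-zero exactly when $z=z'$. This is also exactly when $\Gamma-\Gamma'$ is the class of a $(-2)$-curve, and so when $H^*(Y,\cO(\Gamma-\Gamma'))\ne0$.
\end{example}

\subsection{Twisted wrapped categories}\label{sec:twisted}

Let $(X,\ff)$ be a graded Liouville sector with a stop, and let $\fb$ be a normalised singular two-cocycle on $X$ with values in $R^\times$. A \emph{brane} is an exact, cylindrical, graded, spin Lagrangian $L$ which avoids $\ff$, together with a normalised cochain $s_L\in C^1(L;R^\times)$ satisfying $\delta s_L=\fb|_L$. An isotopy of $L$ carries $s_L$ along with it. A disc $v$ with sides on branes $L_0,\dots,L_r$ has the weight
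\[
\fb(v)\prod_i s_{L_i}(\partial_iv)^{-1}\in R^\times .
\]
This depends only on the homotopy class of $v$ relative to its corners, and it is multiplicative under gluing.

We define $\W(X,\ff;\fb)$ by the construction of \cite[Section 3]{GPS1} and \cite[Section 2]{GPS2}, counting each disc with its weight. The relations between counts in that construction come from boundaries of one-dimensional moduli spaces, along which the weight is constant. So they continue to hold, and the category has the usual formal properties.
\begin{itemize}
\item[(T1)] A positive isotopy from $L$ to $L^w$ has a continuation morphism $L^w\to L$. These morphisms are compatible with composition and invariant under deformation. They are invertible when the isotopy avoids $\ff$. Cohomological morphisms from $L$ to $T$ are given by $\varinjlim HF(L^w,T)$, over the wrappings of $L$ that avoid $\ff$.
\item[(T2)] An inclusion of stopped sectors induces a functor which preserves continuation morphisms.
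\item[(T3)] If $\fb=\delta t$, every disc with sides on branes of the form $(L,t|_L)$ has weight one. These branes therefore span a copy of the untwisted category $\W(X,\ff)\otimes R$.
\end{itemize}
A Lagrangian disc has a unique brane structure, up to isomorphism and shift.

\begin{definition}
Complete $M$ to a Liouville manifold. Represent $B$ by a cocycle $\fb$ with $\fb|_\Sigma=1$ and $\fb(\theta_a)=\lambda_a$. Then $\W(M;B)$ is the full subcategory of $\W(M,\emptyset;\fb)$ whose objects are the Lefschetz thimbles of all vanishing paths.
\end{definition}

\section{Proof of homological mirror symmetry}\label{sec:proof}

\subsection{Local systems on longitudes and $\Pic(D)$}

We use the following form of mirror symmetry for the fibre. It is \cite[Theorem B]{LP}, and is due to \cite{LPe} for $k=1$. See also \cite[Section 4.1]{HK}.

\begin{theorem}[Lekili--Polishchuk]\label{thm:LP}
The split closure of $\Fuk(\Sigma)$ is equivalent over $\bZ$ to $\Perf(D_\bZ)$, with $V_0\mapsto\cO$ and $W_j\mapsto\cO_{p_j}$. This identifies modules over $\Fuk(\Sigma)\otimes R$ with quasi-coherent complexes on $D_R$. If $R$ is regular, the resulting Yoneda functor $\Phi_R$ gives an equivalence $D^\pi(\W(\Sigma)\otimes R)\simeq D^b\Coh(D_R)$.
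\end{theorem}

The Yoneda functor is also defined on Lagrangians with rank one local systems, and it commutes with base change. We fix a core graph for $\Sigma$. From now on, an \emph{arc} $c\subset\Sigma$ means one of its cocores. The arcs generate $\W(\Sigma)$.

\begin{proposition}\label{prop:fibre}
For one of the two choices of direction in the definition of $N_\lambda$, we have
\[
\Phi_R(\ell(d),\lambda)\cong\cO(d;\lambda)\qquad\text{for all }R,\ d\text{ and }\lambda.
\]
Moreover, $\Phi_R$ is a quasi-isomorphism on morphisms from any such object to another one, or to an arc.
\end{proposition}

\begin{proof}
Let $T_\lambda$ be the operation of tensoring with the local system on $\Sigma$ which has holonomy $\lambda$ along $V_0$ and $1$ along each $W_j$. It is an automorphism of the wrapped category of Lagrangians with rank one local systems. Up to isomorphism it fixes each $W_j$ and each arc, and it takes $\ell(d)$ to $(\ell(d),\lambda)$.

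Since $\ell(d)$ is a twisted complex of arcs, so is $(\ell(d),\lambda)$. Hence, for regular $R$, the functor $\Phi_R$ is fully faithful on these objects and takes them to $D^b\Coh(D_R)$. The second claim follows for every $R$ by base change from $\bZ[\lambda^{\pm1},\lambda'^{\pm1}]$, once we know that the images are line bundles.

\emph{Over a field.} Let $R$ be a field, and put $P=\Phi_R(V_0,\lambda)$. We claim that $P$ is a line bundle. If $\lambda=1$, then $P=\cO$. Suppose $\lambda\ne1$.

As $V_0$ is compact, $\Hom^*(P,F)$ is finite-dimensional for every $F\in D^b\Coh(D_R)$. Taking $F$ to be a skyscraper sheaf shows that $P$ is perfect. Next, $H^*(D_R,P)=HF^*(V_0,(V_0,\lambda))=0$. The hypercohomology spectral sequence degenerates on a curve, so no cohomology sheaf of $P$ has a non-zero global section. In particular, none has a non-zero subsheaf of finite support.

Finally, $\Hom^*(P,\cO_{p_j})=HF^*((V_0,\lambda),W_j)$ is one-dimensional, in degree zero. So $P$ is a line bundle near each $p_j$. Its cohomology sheaves in non-zero degrees therefore have finite support, and so vanish. Thus $P$ is a torsion-free sheaf of rank one and of finite projective dimension. By the Auslander--Buchsbaum formula it is a line bundle.

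The Dehn twist $\tau_{W_j}$ acts on closed curves as the spherical twist in $W_j$ \cite[Section 17j]{Seidel_book}. Applying $T_\lambda$, we see that $(\ell(d),\lambda)$ is obtained from $(V_0,\lambda)$ by twisting $d_j$ times in each $W_j$. The spherical twist in $\cO_{p_j}$ is the tensor product with $\cO(p_j)$. Hence
\begin{equation}\label{eq:twists}
\Phi_R(\ell(d),\lambda)\cong P\big(\textstyle\sum d_jp_j\big).
\end{equation}

\emph{The universal case.} Let $S=\bZ[\lambda^{\pm1}]$, and put $P_d=\Phi_S(\ell(d),\lambda)\in D^b\Coh(D_S)$. Its derived restriction to every fibre over $\operatorname{Spec}S$ is a line bundle, so $P_d$ is a line bundle. Since $P_0$ is trivial at $\lambda=1$, it has multidegree zero and equals $N_{\lambda^e}$ for some integer $e$. Then
\[
S/(\lambda^e-1)\cong H^1(D_S,P_0)\cong HF^1(V_0,(V_0,\lambda))\cong S/(\lambda-1),
\]
so $e=\pm1$. We choose the direction for which $e=1$.

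By \eqref{eq:twists}, the bundles $P_d$ and $\cO(d;\lambda)$ agree over the fraction field of $S$. As $\Pic(D_S)=\bZ^k\times S^\times$, they agree over $S$. The general case follows by base change.
\end{proof}

\subsection{The equivalence $D^\pi\Fuk^{\to}(w;B)\simeq\cY$}

For the rest of this section, $\cY$ is an anticanonical category with fibration $w$ and $B$-field $B$. Each arc $c$ defines a module $CF(L_\bullet,c)$ over $\Fuk^{\to}(w;B)$, where the $L_a$ carry their local systems.

\begin{proposition}\label{prop:directed}
There is an equivalence $D^\pi\Fuk^{\to}(w;B)\simeq\cY$ which takes $(L_a,\lambda_a)$ to $E_a$, and $CF(L_\bullet,c)$ to $\iota_*\Phi_R(c)$.
\end{proposition}

\begin{proof}
The formation of directed subcategories is compatible with quasi-isomorphisms \cite[Section 5n]{Seidel_book}. By Proposition \ref{prop:fibre} and (A1), the directed category on $(L_0,\lambda_0),\dots,(L_n,\lambda_n),c$ is therefore quasi-isomorphic to the directed category on $\iota^*E_0,\dots,\iota^*E_n,\Phi_R(c)$. By (A2), the directed category on the $\iota^*E_a$ is quasi-isomorphic to the full subcategory of $\cY$ on the $E_a$. The last object gives the module $\hom(\iota^*E_\bullet,\Phi_R(c))$, which is $\iota_*\Phi_R(c)$ by definition.
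\end{proof}

\subsection{Thimbles in the partially wrapped category}

The boundary at infinity of $M$ is an open book whose pages correspond to the directions at infinity in $\bC$. Let $\ff$ be the core of the page over $-\infty$. We take vanishing paths to run from critical values to infinity, and we make thimbles cylindrical in the usual way.

Turning the end of a path anticlockwise gives a positive isotopy of its thimble. Turning it indefinitely is cofinal among all wrappings, and turning it up to the direction $-\infty$ is cofinal among the wrappings that avoid $\ff$. Both facts follow from the criterion of \cite[Lemma 3.29]{GPS1}, and neither involves the coefficients.

Let $\delta_0,\dots,\delta_n$ be the disjoint vanishing paths which give the $L_a$, and let $K_a$ be their thimbles. Let $u\subset\bC$ be a properly embedded line avoiding the critical values. Parallel transport of an arc $c$ along $u$ gives a Lagrangian disc $c\times u$. Let $u_\infty$ be a line separating $-\infty$ from all the critical values. The discs $c\times u_\infty$ are the linking discs of $\ff$ \cite[Section 1.4]{GPS2}.

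\begin{lemma}\label{lem:compare}
The full subcategory of $\W(M,\ff;\fb)$ on $K_0,\dots,K_n$ is quasi-equivalent to $\Fuk^{\to}(w;B)$. Under this equivalence, the module $\hom(K_\bullet,c\times u_\infty)$ is $CF(L_\bullet,c)$.
\end{lemma}

\begin{proof}
This is the usual comparison between thimbles and vanishing cycles; see \cite[Section 18]{Seidel_book} and \cite[Section 4.5]{HK}. We go through it in order to follow the weights.

As $\delta_a$ turns towards $-\infty$, it crosses $\delta_b$ only if $a<b$. By (T1), the morphisms from $K_a$ to $K_b$ vanish for $a>b$. For $a=b$ they are spanned by the identity, since $K_a$ meets its push-off only at the critical point.

Now turn the paths until their order at infinity is reversed and they have all crossed $u_\infty$. We can arrange that the paths and $u_\infty$ cross pairwise transversely at one point $*$, and nowhere else. Turning $\delta_a$ further creates no new intersections with $u_\infty$, or with $\delta_b$ for $b>a$. So the remaining morphisms and their $A_\infty$ operations are given by the ordinary Floer theory of these Lagrangians.

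Compute with almost complex structures for which $w$ is holomorphic. The complement of the union of our curves in $\bC$ has no bounded component. By the open mapping theorem, every holomorphic disc therefore lies in $w^{-1}(*)=\Sigma$. Discs that are regular in $\Sigma$ are regular in $M$ \cite[Section 14c]{Seidel_book}. So the discs are exactly those which define the directed category and the module.

Since $\fb|_\Sigma=1$, the weight of such a disc is the product of the values of the cochains $s^{-1}$ along its sides. The restriction of $s_{K_a}^{-1}$ to $L_a$ is a cocycle, and its holonomy is $\fb(\theta_a)=\lambda_a$. The weights are thus those of the local systems $(L_a,\lambda_a)$.
\end{proof}

\subsection{Importing exact triangles}

We quote three results of \cite{GPS2}, all with \emph{untwisted} coefficients. They hold over $\bZ$, and hence over $R$.
\begin{itemize}
\item[(G1)] (Theorem 1.10 there.) Suppose that a positive isotopy from $L$ to $L^w$ crosses the stop once, transversely, at a smooth Legendrian point. Then the cone of the continuation morphism $L^w\to L$ is the linking disc at that point. A generic positive isotopy crosses a mostly Legendrian stop only in this way (Section 1.3 there).
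\item[(G2)] (Theorem 1.5 there.) Products of Lagrangians define a bilinear functor $\W(X)\otimes\W(X')\to\W(X\times X')$ for Liouville sectors $X$ and $X'$.
\item[(G3)] (Section 1.5 there.) The wrapped category of the sector given by a Lefschetz fibration over a half-plane is generated by a distinguished collection of thimbles.
\end{itemize}

Call $\Omega\subset\bC$ a \emph{region} if it is closed and contractible, and is bounded by finitely many disjoint properly embedded lines. We require these lines to avoid the critical values, and to be radial at infinity in directions other than $-\infty$.

After a deformation of the Liouville structure, $X_\Omega=w^{-1}(\Omega)$ is a Liouville sector. To see this, flatten the symplectic connection near each boundary line, and choose the Liouville form on the base so that the line becomes a cotangent fibre. A neighbourhood of the preimage of the line is then $\Sigma\times T^*(-\epsilon,\epsilon)$.

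The deformation passes through structures compatible with $w$. So the stop, the thimbles, the discs $c\times u$ and the turning isotopies all vary continuously with it. By Moser's lemma it is induced by an isotopy of $M$, which identifies the twisted categories. The statements below are invariant under these identifications, so we may use a different deformation for each one.

\begin{lemma}\label{lem:import}
Suppose that a region $\Omega$ contains at most one critical value. Then there is a functor
\[
\W(X_\Omega,\ff\cap\partial_\infty X_\Omega)\otimes R\longrightarrow\W(M,\ff;\fb)
\]
from the untwisted category. It takes each Lagrangian disc to the same disc, and it preserves continuation morphisms. The same holds with $\ff$ replaced by $\emptyset$.
\end{lemma}

\begin{proof}
Up to homotopy, $X_\Omega$ is either $\Sigma$, or $\Sigma$ with a single two-cell attached along a vanishing cycle. Any vanishing cycle is the image of some $L_a$ under a diffeomorphism of $\Sigma$, so its class in $H_1(\Sigma)$ is primitive. In both cases $H^2(X_\Omega;R^\times)=0$. Now apply (T3) and then (T2).
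\end{proof}

Let $\cC=D^b\W(M,\ff;\fb)$. Let $\cT\subset\cC$ be the triangulated subcategory generated by $K_0,\dots,K_n$, and let $\cD\subset\cC$ be the one generated by the linking discs.

\begin{lemma}\label{lem:triangles}\leavevmode
\begin{itemize}
\item[(a)] The category $\cD$ is contained in $\cT$.
\item[(b)] Every thimble whose path does not end at $-\infty$ lies in $\cT$.
\item[(c)] Let $K^w$ be obtained from such a thimble $K$ by turning its end once through $-\infty$. Then the cone of the continuation morphism $K^w\to K$ lies in $\cD$.
\item[(d)] The linking discs are zero objects of $\W(M,\emptyset;\fb)$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $u_a$ be the boundary of a thin neighbourhood of $\delta_a$. Let $\Omega_*$ be the region between $u_\infty$ and the lines $u_0,\dots,u_n$, slightly enlarged so that it contains them. It has no critical values, so $X_{\Omega_*}$ is a product $\Sigma\times\Omega_*$.

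By (G1) in dimension two, $u_\infty$ is an iterated cone of the $u_a$ in $\W(\Omega_*)$. By (G2) and Lemma \ref{lem:import}, the disc $c\times u_\infty$ is then an iterated cone of the discs $c\times u_a$ in $\cC$. The disc $c\times u_a$ also lies over a neighbourhood of $\delta_a$, which is a half-plane with one critical value. By (G3) and Lemma \ref{lem:import}, it is generated by $K_a$ in $\cC$.

(b) Every vanishing path belongs to a distinguished collection, and any two such collections are related by Hurwitz moves. By induction it suffices to treat one move. Say that $\delta_{a+1}$ is moved to the other side of $\delta_a$, giving a thimble $K'$. The inverse move is handled in the same way.

Let $\Omega$ be the strip between $u_a$ and a line enclosing both $\delta_a$ and $\delta_{a+1}$. It contains $\delta_{a+1}$, the new path, and only one critical value. In the untwisted category of $X_\Omega$, the boundary component over $u_a$ can be replaced by a stop \cite[Section 1.1]{GPS2}. The thimbles $K_{a+1}$ and $K'$ differ by an isotopy across this stop. By (G1) and Lemma \ref{lem:import}, $K'$ is generated in $\cC$ by $K_{a+1}$ and the discs $c\times u_a$. We saw in (a) that these discs are generated by $K_a$.

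(c) The parts of the isotopy which avoid $\ff$ give isomorphisms. So we may assume that the path of $K$ ends just before $-\infty$, and that the path of $K^w$ differs from it only near infinity. Take for $\Omega$ a thin neighbourhood of the first path, widened near infinity to contain the whole isotopy. It has one critical value, and $\ff$ lies in the interior of $\partial_\infty X_\Omega$.

After a small perturbation, the isotopy crosses $\ff$ finitely many times, transversely and at smooth points. By (G1), the cone is an iterated extension of linking discs in $\W(X_\Omega,\ff)$. Now apply Lemma \ref{lem:import}.

(d) The linking discs lie over a half-plane $\Omega$ around $-\infty$ with no critical values. With the stop removed, $u_\infty$ is a zero object of $\W(\Omega)$. Apply (G2) and Lemma \ref{lem:import}.
\end{proof}

\subsection{Localisation and the equivalence $D^\pi\W(M;B)\simeq\cY^\circ$}

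\begin{proposition}\label{prop:localise}
Removing the stop induces an equivalence $\cT/\cD\simeq D^b\W(M;B)$.
\end{proposition}

\begin{proof}
The functor exists by Lemma \ref{lem:triangles}(a) and (d). Its image generates the target by Lemma \ref{lem:triangles}(b). It remains to show that it is fully faithful.

Let $K$ be one of the $K_a$, and let $K^m$ be the result of turning it $m$ full times. Write $HW$ for cohomological morphisms in $\W(M,\emptyset;\fb)$. For any brane $T$ which avoids $\ff$, consider the maps
\[
\varinjlim_m HF^*(K^m,T)\longrightarrow\varinjlim_m\Hom^*_{\cC}(K^m,T)\longrightarrow HW^*(K,T).
\]
The composite is an isomorphism, because the sequence $K^m$ is cofinal. The first map is surjective. Indeed, by (T1) a class in $\Hom^*_\cC(K^m,T)$ is represented on some wrapping of $K^m$, and by cofinality this can be wrapped further to some $K^{m'}$. So both maps are isomorphisms. By exactness,
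\begin{equation}\label{eq:colimit}
\varinjlim_m\Hom^*_{\cC}(K^m,T)\cong HW^*(K,T)\qquad\text{for all }T\in\cC .
\end{equation}
By Lemma \ref{lem:triangles}(d), the left side vanishes when $T\in\cD$.

For $T\in\cT$, the group $\Hom^*_{\cT/\cD}(K,T)$ is the colimit of $\Hom^*_\cT(K',T)$ over all morphisms $K'\to K$ in $\cT$ with cone in $\cD$. By Lemma \ref{lem:triangles}(b) and (c), the continuation morphisms $K^m\to K$ are of this kind.

They are also cofinal. Let $K'\to K$ have cone $G\in\cD$. Since $\varinjlim\Hom^*(K^m,G)=0$, the morphism $K^m\to K$ lifts to $K'$ for large $m$, and any two lifts agree after increasing $m$. Hence $\Hom^*_{\cT/\cD}(K,T)$ is the left side of \eqref{eq:colimit}. As the $K_a$ generate $\cT$, the functor is fully faithful.
\end{proof}

\begin{theorem}\label{thm:hms}
Let $\cY$ be an anticanonical category over $R$, with fibration $w\colon M\to\bC$ and $B$-field $B$. There are $R$-linear equivalences
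\[
D^\pi\Fuk^{\to}(w;B)\simeq\cY,\qquad D^\pi\W(M;B)\simeq\cY^\circ ,
\]
which match the thimble $K_a$ with $E_a$ and identify stop removal with localisation. If $R$ is a field, then also $D^b\Fuk^{\to}(w;B)\simeq\cY$ and $D^b\W(M;B)\simeq\cY/\cY_D$.
\end{theorem}

\begin{proof}
The first equivalence is Proposition \ref{prop:directed}. By Lemma \ref{lem:compare}, it identifies the split closure of $\cT$ with $\cY$. The linking disc $c\times u_\infty$ lies in $\cT$, so it is determined by the module it represents. It therefore corresponds to $\iota_*\Phi_R(c)$.

The complexes $\Phi_\bZ(c)$ split-generate $D^b\Coh(D_\bZ)$ by Theorem \ref{thm:LP}. So the thick closure of $\cD$ corresponds to $\cY_D$, and Proposition \ref{prop:localise} gives the second equivalence. Over a field, a triangulated category generated by an exceptional collection is already split-closed. In that case $\cT\simeq\cY$, and no completion is needed.
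\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
By Lemmas \ref{lem:commutative} and \ref{lem:period}, $\Perf(Y)$ is an anticanonical category with $B$-field $\phi\circ c_1$. The first assertion is Proposition \ref{prop:fibre}. The other two follow from Theorem \ref{thm:hms} and Lemma \ref{lem:commutative}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:families}]
By Lemma \ref{lem:realise}, $B$ is the $B$-field of some $\cY(q,z)$, and Theorem \ref{thm:hms} applies to this category. If $q=1$, Lemmas \ref{lem:blowup} and \ref{lem:commutative} identify $\cY(1,z)$ with $\Perf(Y_B)$, and its localisation with $\Perf(Y_B\setminus D_R)$.

For $R=\bZ[Q]$, a class $B$ inducing the tautological map exists because $H^2(M;R^\times)\to\Hom(H_2(M),R^\times)$ is surjective. The periods of the fibres are given by Lemma \ref{lem:period}.
\end{proof}

\begin{remark}
In the commutative case, Theorem \ref{thm:hms} gives a ring isomorphism
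\[
HW^*(K_a,K_a)\cong H^*(Y_B\setminus D_R,\cO).
\]
Over $\bZ[Q]$, the twisted wrapped Floer cohomology of a single thimble in degree zero is thus the ring of functions on the total space of the universal open surface.
\end{remark}

\section{Relation with non-exact symplectic forms}\label{sec:nonexact}

Let $R=\bC$, and perturb the $L_a$ through exact curves into general position. Suppose $\Sigma$ is given another area form. The directed category of \cite{AKO1} then counts immersed polygons with sides on the $L_a$. Each polygon is weighted by $e^{-\mathrm{area}}$ and by the holonomy of unitary local systems, which record a unitary $B$-field.

\begin{proposition}\label{prop:nonexact}
Let $B\in H^2(M;\bC^\times)$. There is a symplectic form $\omega'$ on $M$, with $e^{-[\omega']}=|B|$, for which $w$ is a symplectic Lefschetz fibration with vanishing cycles $L_a$. Its directed category with the unitary $B$-field $B/|B|$ is isomorphic to $\Fuk^{\to}(w;B)$.
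\end{proposition}

\begin{proof}
Write $|\lambda_a|=e^{-r_a}$, and let $\vartheta$ be the Liouville form of $\Sigma$. Each $L_a$ has a point lying on none of the other curves. So there is a compactly supported one-form $\eta$ with $\int_{L_a}\eta=r_a$ for all $a$. For large $C$, the form $\vartheta'=C\vartheta+\eta$ is a primitive of an area form, and $\int_{L_a}\vartheta'=r_a$.

The standard construction of a Lefschetz fibration from its vanishing cycles \cite[Section 16e]{Seidel_book} is local near each cycle, and does not need the cycles to be exact. Applied to $(\Sigma,d\vartheta')$, it gives a form $\omega'$ on $M$ for which the cells $\theta_a$ are Lagrangian. A class $x\in H_2(M)$ is represented by $\sum x_a\theta_a+Z$, where $Z$ is a chain in $\Sigma$ with boundary $\sum x_aL_a$. Hence $\int_x\omega'=\sum x_ar_a$, and so $e^{-[\omega']}=|B|$.

The operations in a directed category of transverse curves count immersed polygons \cite[Section 13b]{Seidel_book}. The set of these polygons does not depend on the area form. By Stokes' theorem, the weight $e^{-\mathrm{area}}$ of a polygon is the product of the parallel transports $e^{-\int\vartheta'}$ along its sides. On $L_a$, these transports define a local system with holonomy $|\lambda_a|$. Its tensor product with the unitary local system has holonomy $\lambda_a$, so the two categories agree.
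\end{proof}

Together with Theorem \ref{thm:main}, this shows that $D^b\Coh(Y)$ is the derived directed Fukaya category of a symplectic Lefschetz fibration with a unitary $B$-field, for every log Calabi--Yau surface with maximal boundary. The symplectic class is $-\log|\phi\circ c_1|$, and the $B$-field is the argument of $\phi\circ c_1$.

\end{document}
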